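\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\operatorname{rd}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{Hilbert's 13th problem in characteristic two and in infinitely many other characteristics}
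\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic form of Hilbert's 13th problem asks whether the general equation of degree $7$ requires algebraic functions of three variables for its solution. Hilbert also expected that degree $6$ requires two variables and degree $8$ requires four. These questions are open over $\mathbb C$. In degree $7$ the answer is known to be negative in characteristics $3$, $5$ and $7$. We prove that it is negative in characteristic $2$, where functions of two variables solve even the general equation of degree $8$. We also prove that it is negative in every characteristic $p \equiv 3, 5, 6 \pmod 7$, and that functions of one variable solve the general sextic when $p \equiv 11, 14 \pmod{15}$.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent degree $\rd_k(n)$ is the least $d$ for which the roots of the general polynomial of degree $n$ over a field $k$ can be built from its coefficients by field operations and algebraic functions of at most $d$ variables. A precise definition is given in Section~\ref{sect.prelim}. For background we refer to~\cite{fw, reichstein}.

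Classical Tschirnhaus transformations give $\rd_{\mathbb C}(5) = 1$ and
\begin{equation} \label{e.hilbert}
\rd_{\mathbb C}(6) \leqslant 2, \qquad \rd_{\mathbb C}(7) \leqslant 3, \qquad \rd_{\mathbb C}(8) \leqslant 4 .
\end{equation}
D.~Hilbert~\cite{hilbert} expected all three bounds to be sharp. The middle case is the algebraic form of his 13th problem, and the other two are called the sextic and octic conjectures. Resolvent degree itself was introduced later, by R.~Brauer~\cite{brauer} and by V.~Arnold and G.~Shimura~\cite{as}. None of the three questions has been settled over $\mathbb C$.

Write $\rd_p(n)$ for $\rd_{\F_p}(n)$. O.~Edens and Z.~Reichstein~\cite{er} discovered that Hilbert's expectations can fail in small characteristic. They proved that
\begin{equation} \label{e.er}
\rd_3(6) = 1, \qquad \rd_p(7) \leqslant 2 \ \text{ for $p = 3, 5, 7$}, \qquad \rd_2(8) \leqslant 3 .
\end{equation}
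This leaves the 13th problem open in characteristic $2$ and in every characteristic $p \geqslant 11$. We settle it in characteristic $2$ and for half of the remaining primes, and we improve two of the bounds in~\eqref{e.er}.

\begin{theorem} \label{thm.main}
Let $k$ be a field of characteristic $p > 0$.

\smallskip
(a) If $p = 2$, then $\rd_k(7) \leqslant 2$ and $\rd_k(8) \leqslant 2$.

\smallskip
(b) If $p \equiv 3$, $5$ or $6 \pmod 7$, then $\rd_k(7) \leqslant 2$.

\smallskip
(c) If $p \equiv 11$ or $14 \pmod{15}$, then $\rd_k(6) = 1$.

\smallskip
(d) If $p = 5$, then $\rd_k(7) = 1$.
\end{theorem}

Part (a) follows from the case $n = 4$ of the next theorem, because $\Alt_8 \simeq \GL_4(\F_2)$.

\begin{theorem} \label{thm.gl}
If $k$ has characteristic $2$, then $\rd_k(\GL_n(\F_2)) \leqslant n - 2$ for every $n \geqslant 3$.
\end{theorem}

\begin{remark} \label{rem.main}
(a) By Theorem~\ref{thm.main} and~\eqref{e.er}, the 13th problem has a negative answer in every characteristic $p > 0$, except possibly for odd $p \equiv 1, 2, 4 \pmod 7$. We do not decide these remaining cases, the first of which is $p = 11$. Nor do we prove anything in characteristic $0$.

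\smallskip
(b) By Dirichlet's theorem, the primes in parts (b) and (c) of Theorem~\ref{thm.main} have densities $1/2$ and $1/4$, respectively.

\smallskip
(c) The action on $\mathbb P^{n-1}$ gives the easy bound $\rd_k(\GL_n(\F_2)) \leqslant n - 1$, and hence $\rd_2(8) \leqslant 3$. To save one more variable we have to find a rational point on a twisted hypersurface of large degree. The main point of this paper is that, along certain lines, the equation of this hypersurface becomes an additive polynomial plus a constant.

\smallskip
(d) Solving equations by means of invariant hypersurfaces and auxiliary irrationalities is an idea of F.~Klein; see~\cite{fw}. The use of finite classical groups and of hypersurfaces of Hermitian type for this problem is due to~\cite{er}. The Hermitian hypersurface over $\F_{q^2}$ has degree $q+1$. We can let $q$ be arbitrarily large because the auxiliary equation of degree $q+1$ depends on just one parameter.
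\end{remark}

The paper is organized as follows. Section~\ref{sect.prelim} restates the problem in terms of Galois representations. Section~\ref{sect.hypersurface} reduces it to finding one vector on a hypersurface. We construct such a vector for $\GL_n(\F_2)$ in Section~\ref{sect.two}, and for groups of unitary type in Section~\ref{sect.unitary}. Theorem~\ref{thm.main} is deduced in Section~\ref{sect.conclusion}.

\section{Preliminaries on resolvent degree}
\label{sect.prelim}

We fix a field $k$ of characteristic $p > 0$. All fields contain $k$, and transcendence degrees are taken over $k$. A bar denotes algebraic closure. Homomorphisms from Galois groups are assumed continuous, with discrete target, so they have finite image.

A {\em $d$-tower} over a field $F$ is a chain $F = F_0 \subset F_1 \subset \ldots \subset F_m \subset \overline F$ such that $F_{i+1} = F_i(z_i)$, where $z_i$ is algebraic over $k(t_1, \ldots, t_d)$ for some $t_1, \ldots, t_d \in F_i$ depending on $i$. Let $a_1, \ldots, a_n$ be independent variables. Then $\rd_k(n)$ is the least $d$ such that
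\[ f(x) = x^n + a_1 x^{n-1} + \ldots + a_n \]
splits in the top field of some $d$-tower over $k(a_1, \ldots, a_n)$. Clearly $\rd_k(n) \geqslant 1$ for $n \geqslant 2$.

Let $d \geqslant 1$. We call a field $K$ {\em $d$-closed} if every element of $\Kb$ that is algebraic over a subfield of $K$ of transcendence degree $\leqslant d$ lies in $K$; cf.~\cite{reichstein}. We write $\Gamma_K$ for the absolute Galois group of $K$. For a finite group $G$, we define $\rd_k(G)$ to be the least $d \geqslant 1$ such that every homomorphism $\Gamma_K \to G$ is trivial whenever $K$ is $d$-closed. A $(d+1)$-closed field is $d$-closed, so the same property then holds for all larger $d$.

\begin{lemma} \label{lem.closed}
Let $K$ be $d$-closed. Then

\smallskip
(a) $K$ is perfect and contains $\kb$.

\smallskip
(b) Every homomorphism from $\Gamma_K$ to a finite solvable group is trivial. In particular, $K$ has no field extension of degree $2$, $3$ or $4$.
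\end{lemma}

\begin{proof}
For each $a \in K$, the field $K$ contains an algebraic closure of $k(a)$. This gives (a). It also shows that $K$ has no non-trivial Kummer or Artin--Schreier extension, and hence no cyclic extension of prime degree. Part (b) follows.
\end{proof}

\begin{lemma} \label{lem.groups}
If $\Alt_n$ is isomorphic to a subgroup of $G$, then $\rd_k(m) \leqslant \rd_k(G)$ for every $m \leqslant n$.
\end{lemma}

\begin{proof}
Put $d = \rd_k(G)$, and let $K$ be the union of all $d$-towers over $k(a_1, \ldots, a_m)$. The steps of one tower can be performed on top of another. Hence $K$ is a field, and any finite subset of $K$ lies in a single tower. Applying this to a transcendence basis of a subfield, we see that $K$ is $d$-closed.

The action of $\Gamma_K$ on the roots of the general polynomial of degree $m$ gives a homomorphism $\Gamma_K \to \Sym_m \subset \Sym_n$. By Lemma~\ref{lem.closed}(b) its image lies in $\Alt_n \subset G$. It is therefore trivial, and the roots lie in $K$.
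\end{proof}

\section{Reduction to a hypersurface}
\label{sect.hypersurface}

In this section $K$ is a $d$-closed field and $\rho \colon \Gamma_K \to \GL_n(\kb)$ is a homomorphism. The entries of the matrices $\rho(\gamma)$ lie in $K$, so $x \mapsto \rho(\gamma)\gamma(x)$ is a semilinear action of $\Gamma_K$ on $\Kb^n$. Its space of fixed vectors is
\begin{equation} \label{e.V}
V_\rho = \{ \, x \in \Kb^n \ | \ \gamma(x) = \rho(\gamma)^{-1} x \ \text{ for all } \gamma \in \Gamma_K \, \}.
\end{equation}
By Hilbert's Theorem 90~\cite[Chapter X, \S 1]{serre-lf}, the natural map $V_\rho \otimes_K \Kb \to \Kb^n$ is an isomorphism. Thus $\dim_K V_\rho = n$, and vectors of $V_\rho$ are linearly independent over $K$ if and only if they are so over $\Kb$.

All of our bounds will come from the following criterion.

\begin{proposition} \label{prop.criterion}
The homomorphism $\rho$ is trivial in each of the following cases.

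\smallskip
(a) $n \leqslant d + 1$.

\smallskip
(b) $n = d + 2$, and some non-zero $x \in V_\rho$ is a zero of a non-zero homogeneous polynomial with coefficients in $\kb$.
\end{proposition}

For $0 \neq x \in \Kb^n$, let $L_x \subset \Kb$ be the field generated over $\kb$ by the ratios of the non-zero coordinates of $x$.

\begin{lemma} \label{lem.reducible}
Assume that $n \geqslant 2$ and that $L_x$ has transcendence degree $\leqslant d$ for some non-zero $x \in V_\rho$. Then $\rho$ is reducible over $\kb$.
\end{lemma}

\begin{proof}
By~\eqref{e.V}, the field $L_x$ is stable under $\Gamma_K$, and $\ker(\rho)$ acts trivially on it. So $\Gamma_K$ acts on $L_x$ through a finite group, and $L_x$ is algebraic over the fixed field $L_x \cap K$. The latter has transcendence degree $\leqslant d$. Since $K$ is $d$-closed, $L_x \subset K$.

Consequently $\gamma(x)$ is proportional to $x$ for every $\gamma \in \Gamma_K$. By~\eqref{e.V}, the line $\Kb x$ is stable under $\rho(\Gamma_K)$. An irreducible representation over the algebraically closed field $\kb$ stays irreducible over every extension field, so $\rho$ is reducible over $\kb$.
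\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.criterion}]
We argue by induction on $n$. For $n = 1$ use Lemma~\ref{lem.closed}(b). Let $n \geqslant 2$. In case (a), every non-zero $x \in V_\rho$ satisfies the hypothesis of Lemma~\ref{lem.reducible}. In case (b), the given $x$ does, because it defines a point of a $d$-dimensional hypersurface in $\mathbb P^{d+1}_{\kb}$. In either case $\rho$ is reducible.

The composition factors of $\rho$ have dimension at most $n - 1 \leqslant d + 1$, so they are trivial by the induction hypothesis for (a). Hence $\rho(\Gamma_K)$ is unipotent, and in particular solvable. It is trivial by Lemma~\ref{lem.closed}(b).
\end{proof}

\section{Additive polynomials and the proof of Theorem~\ref{thm.gl}}
\label{sect.two}

Here $p = 2$ and $n \geqslant 3$. Let $\varphi \colon \Kb^n \to \Kb^n$ be the map that squares each coordinate. It is additive, and $\varphi(cx) = c^2 \varphi(x)$ for $c \in \Kb$. Consider the determinants
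\begin{align*}
\Delta_0(x) &= \det \big( x, \, \varphi x, \, \ldots, \, \varphi^{n-2} x, \, \varphi^{n-1} x \big), \\
\Delta_1(x) &= \det \big( x, \, \varphi x, \, \ldots, \, \varphi^{n-2} x, \, \varphi^{n} x \big).
\end{align*}
Both are homogeneous polynomials over $\F_2$ in the coordinates of $x$. They are non-zero, since in each of them the $n!$ terms are distinct monomials. (The first is Moore's determinant, and $\Delta_1/\Delta_0$ is one of Dickson's invariants~\cite{dickson}.) We will prove the following.

\begin{proposition} \label{prop.two}
Let $K$ be $(n-2)$-closed, and let $\rho \colon \Gamma_K \to \GL_n(\F_2)$ be a homomorphism. Then $\Delta_0 \Delta_1$ vanishes at some non-zero vector of $V_\rho$.
\end{proposition}

Theorem~\ref{thm.gl} is immediate from this and Proposition~\ref{prop.criterion}(b), with $d = n-2$.

The matrices $\rho(\gamma)$ have entries in $\F_2$, so $\varphi$ maps $V_\rho$ to itself. Choose a non-zero $x \in V_\rho$ and write $x_i = \varphi^i x \in V_\rho$ for $i \geqslant 0$. If $\Delta_0(x) = 0$, there is nothing to prove. We may thus assume that $x_0, \ldots, x_{n-1}$ is a $K$-basis of $V_\rho$. Then
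\begin{equation} \label{e.relation}
x_n = c_0 x_0 + c_1 x_1 + \ldots + c_{n-1} x_{n-1}
\end{equation}
for some $c_0, \ldots, c_{n-1} \in K$. Here $c_0 \neq 0$, because $\det(x_1, \ldots, x_n) = \Delta_0(x)^2 \neq 0$. We will look for a zero of $\Delta_1$ on the line through $x_0$ and $x_1$.

\begin{lemma} \label{lem.key}
Suppose that $\sigma \in K$ satisfies
\begin{equation} \label{e.resolvent}
c_{n-1} \sigma^{2^{n-1}} + \ldots + c_2 \sigma^4 + c_1 \sigma^2 + c_0 \sigma = c_{n-1}^2 .
\end{equation}
Then $y = x_1 + \sigma x_0$ is a non-zero vector of $V_\rho$, and $\Delta_1(y) = 0$.
\end{lemma}

\begin{proof}
The vector $y$ is non-zero because $x_0$ and $x_1$ are independent. Put
\[ y_i = \varphi^i y = x_{i+1} + \sigma^{2^i} x_i . \]
Define a $K$-linear form $\lambda \colon V_\rho \to K$ by
\[ \lambda(x_0) = 1 \quad \text{and} \quad \lambda(x_i) = \sigma^{2^i - 1} \quad \text{for $1 \leqslant i \leqslant n-1$}. \]
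It suffices to show that the $n$ vectors $y_0, \ldots, y_{n-2}, y_n$ lie in the hyperplane $\ker(\lambda)$.

For $0 \leqslant i \leqslant n-2$ we have
\[ \lambda(y_i) = \sigma^{2^{i+1} - 1} + \sigma^{2^i} \sigma^{2^i - 1} = 0 . \]
To compute $\lambda(y_n)$, put $b = \sigma^{2^n - 1}$ and $a = \lambda(x_n)$. By~\eqref{e.relation},
\[ a = \sum_{i=0}^{n-1} c_i \sigma^{2^i - 1}, \qquad \text{and so} \qquad \sigma a^2 = \sum_{i=0}^{n-2} c_i^2 \sigma^{2^{i+1} - 1} + c_{n-1}^2 b . \]
Applying $\varphi$ to~\eqref{e.relation} gives $x_{n+1} = \sum_{i=0}^{n-1} c_i^2 x_{i+1}$. Hence
\[ \lambda(x_{n+1}) = \sum_{i=0}^{n-2} c_i^2 \sigma^{2^{i+1} - 1} + c_{n-1}^2 a = \sigma a^2 + c_{n-1}^2 (a + b). \]
Since $y_n = x_{n+1} + \sigma b \, x_n$, we obtain
\begin{equation} \label{e.factor}
\lambda(y_n) = \sigma a^2 + c_{n-1}^2 (a + b) + \sigma a b = (a + b) \big( \sigma a + c_{n-1}^2 \big).
\end{equation}
The left-hand side of~\eqref{e.resolvent} equals $\sigma a$. So the last factor in~\eqref{e.factor} is zero.
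\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.two}]
By Lemma~\ref{lem.key}, we only need to solve~\eqref{e.resolvent} in $K$. If $c_{n-1} = 0$, take $\sigma = 0$. Otherwise, the left-hand side of~\eqref{e.resolvent} is an additive polynomial in $\sigma$ of degree $2^{n-1}$. It is separable, as $c_0 \neq 0$. Its roots therefore form an $\F_2$-vector space $W \subset \Kb$ of dimension $n - 1$, and the solutions of~\eqref{e.resolvent} form a coset of $W$.

The action of $\Gamma_K$ on $W$ is a homomorphism to $\GL_{n-1}(\F_2)$. It is trivial by Proposition~\ref{prop.criterion}(a), with $d = n-2$. Thus $\Gamma_K$ acts on the coset by translations, through a homomorphism $\Gamma_K \to W$. This homomorphism is trivial by Lemma~\ref{lem.closed}(b). Hence all solutions of~\eqref{e.resolvent} lie in $K$.
\end{proof}

\begin{remark} \label{rem.explicit}
The proof describes an explicit Tschirnhaus transformation of additive polynomials, of the kind studied by O.~Ore~\cite{ore}. Take $n = 4$. The coordinates of $x$ are roots of
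\[ X^{16} + c_3 X^8 + c_2 X^4 + c_1 X^2 + c_0 X . \]
The substitution $Y = X^2 + \sigma X$ removes the term of degree $8$ when
\[ c_3 \sigma^8 + c_2 \sigma^4 + c_1 \sigma^2 + c_0 \sigma + c_3^2 = 0 . \]
This auxiliary equation has degree $8$, but its Galois group lies in $\F_2^3 \rtimes \GL_3(\F_2)$, which is what keeps the argument from being circular. For general coefficients, rescaling $Y$ then leaves the two-parameter equation
\[ Y^{16} + u Y^4 + v Y^2 + Y = 0 . \]
\end{remark}

\section{Groups of unitary type}
\label{sect.unitary}

We return to an arbitrary $p > 0$. Let $q = p^r$ with $r \geqslant 1$. For a matrix or vector $g$, we denote by $g^{(q)}$ the result of raising each entry to the $q$th power, and by $g^T$ the transpose. The goal of this section is the following bound.

\begin{proposition} \label{prop.unitary}
Let $n = 3$ or $4$, let $G \subset \GL_n(\kb)$ be a finite subgroup, and let $Z$ be the group of scalar matrices in $G$. Assume that there is a non-zero $n \times n$ matrix $M$ over $\kb$ such that
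\begin{equation} \label{e.unitary}
g^T M g^{(q)} = M \quad \text{for every $g \in G$}.
\end{equation}
Then $\rd_k(G/Z) \leqslant n - 2$.
\end{proposition}

We need two lemmas. The normal form in the first is well known from the theory of projective polynomials; cf.~\cite{abhyankar}.

\begin{lemma} \label{lem.projective}
If $K$ is $1$-closed, then every polynomial $t^{q+1} + a t^q + b t + c$ with $a, b, c \in K$ splits over $K$.
\end{lemma}

\begin{proof}
Substituting $t - a$ for $t$ turns the polynomial into $t^{q+1} + b' t + c'$ with $b', c' \in K$. If $b' = 0$, the roots are algebraic over $k(c')$. Otherwise, use Lemma~\ref{lem.closed}(a) to write $b' = e^q$ with $e \in K$. Substituting $et$ for $t$ and dividing by $e^{q+1}$, we obtain $t^{q+1} + t + c''$, whose roots are algebraic over $k(c'')$. In both cases the roots lie in $K$.
\end{proof}

\begin{lemma} \label{lem.lift}
Let $n$, $G$ and $Z$ be as in Proposition~\ref{prop.unitary}, and let $K$ be $1$-closed. Then every homomorphism $\overline\rho \colon \Gamma_K \to G/Z$ lifts to $G$.
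\end{lemma}

\begin{proof}
We have $Z = \mu_m$ for some $m$ prime to $p$, and $\mu_m \subset K$. The obstruction to lifting $\overline\rho$ lies in $H^2(\Gamma_K, \mu_m)$. This group injects into $\Br(K)$ by Hilbert's Theorem 90. Up to sign, the image of the obstruction is the class of the central simple algebra of degree $n$ defined by the cocycle $\overline\rho \colon \Gamma_K \to \PGL_n(\Kb)$; see~\cite[Chapter X, \S 5]{serre-lf}. The underlying division algebra has a maximal subfield of degree at most $4$ over $K$. By Lemma~\ref{lem.closed}(b) that subfield is $K$, so the obstruction vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unitary}]
Let $K$ be $(n-2)$-closed. In view of Lemma~\ref{lem.lift}, it is enough to show that every homomorphism $\rho \colon \Gamma_K \to G$ is trivial.

For $x, y \in \Kb^n$, set $h(x, y) = x^T M y^{(q)}$. The homogeneous polynomial $h(x, x)$ is non-zero: its coefficients are the entries of $M$, attached to pairwise distinct monomials. By~\eqref{e.unitary}, $h$ is $G$-invariant. Together with~\eqref{e.V}, this shows that $h(x, y)$ is fixed by $\Gamma_K$ for all $x, y \in V_\rho$. Thus $h$ takes values in $K$ on $V_\rho \times V_\rho$.

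Choose linearly independent $u, v \in V_\rho$. For $t \in K$ we have
\[ h(tu + v, \, tu + v) = h(u,u) \, t^{q+1} + h(v,u) \, t^q + h(u,v) \, t + h(v,v). \]
Either $h(u, u) = 0$, or the right-hand side vanishes for some $t \in K$ by Lemma~\ref{lem.projective}. In both cases $h(x,x) = 0$ for some non-zero $x \in V_\rho$. Proposition~\ref{prop.criterion}(b) now shows that $\rho$ is trivial.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}
\label{sect.conclusion}

It remains to relate the alternating groups to the groups treated above. We use the following standard facts, all recorded in~\cite{atlas}.

\begin{enumerate}
\smallskip \item[(i)] $\Alt_8 \simeq \GL_4(\F_2)$.

\smallskip \item[(ii)] The perfect double cover $2.\Alt_7$ has a faithful irreducible complex character of degree $4$, with values in $\Q(\sqrt{-7})$.

\smallskip \item[(iii)] The perfect triple cover $3.\Alt_6$, the Valentiner group, has a faithful irreducible complex character of degree $3$, with values in $\Q(\sqrt{-3}, \sqrt{5})$.

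\smallskip \item[(iv)] $\Alt_7$ is a subgroup of $\PSU_3(5)$.
\end{enumerate}

\begin{lemma} \label{lem.character}
Let $G$ be a finite quasi-simple group whose center $Z$ has order prime to $p$. Let $\chi$ be a faithful irreducible complex character of $G$ of degree $n$. Assume that
\begin{equation} \label{e.character}
\chi(g^p) = \chi(g^{-1}) \quad \text{for every $g \in G$ of order prime to $p$}.
\end{equation}
Then $G$ embeds in $\GL_n(\overline{\F}_p)$ so that $Z$ is its subgroup of scalar matrices and~\eqref{e.unitary} holds with $q = p$, for some invertible $M$.
\end{lemma}

\begin{proof}
Let $\pi \colon G \to \GL_n(\overline{\F}_p)$ be the semisimplified reduction modulo $p$ of a representation with character $\chi$. Its Brauer character is the restriction of $\chi$ to the elements of order prime to $p$. In particular, $\pi$ maps $Z$ injectively to scalar matrices. Thus $\ker(\pi)$ is a proper normal subgroup that meets $Z$ trivially. Proper normal subgroups of a quasi-simple group are central, so $\pi$ is injective. An element that maps to a scalar matrix is then central.

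The representations $g \mapsto \pi(g)^{(p)}$ and $g \mapsto (\pi(g)^T)^{-1}$ are semisimple, with Brauer characters $\chi(g^p)$ and $\chi(g^{-1})$. A semisimple representation is determined by its Brauer character~\cite[\S 18.2]{serre-rep}. Hence, by~\eqref{e.character}, there is an invertible $M$ with $M \pi(g)^{(p)} = (\pi(g)^T)^{-1} M$ for all $g \in G$. This is~\eqref{e.unitary}.
\end{proof}

To check~\eqref{e.character}, let $N$ be the largest divisor of $|G|$ prime to $p$. Let $\tau \in \Gal(\Q(\zeta_N)/\Q)$ be the automorphism that sends the primitive $N$th root of unity $\zeta_N$ to $\zeta_N^p$. If $g$ has order prime to $p$, then $\chi(g^p) = \tau(\chi(g))$, while $\chi(g^{-1})$ is the complex conjugate of $\chi(g)$. So~\eqref{e.character} holds whenever the values of $\chi$ lie in a subfield of $\Q(\zeta_N)$ on which $\tau$ acts as complex conjugation.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
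(a) By (i) and Theorem~\ref{thm.gl}, $\rd_k(\Alt_8) \leqslant 2$. Apply Lemma~\ref{lem.groups} with $m = 7$ and $m = 8$.

\smallskip
(b) Take $G = 2.\Alt_7$ and $\chi$ as in (ii). Here $p \neq 2, 7$, so $p$ does not divide $|Z|$, and $7$ divides $N$. Since $p$ is not a square modulo $7$, we have $\tau(\sqrt{-7}) = -\sqrt{-7}$. Thus~\eqref{e.character} holds. Lemma~\ref{lem.character} and Proposition~\ref{prop.unitary} give $\rd_k(\Alt_7) \leqslant 2$, and Lemma~\ref{lem.groups} gives $\rd_k(7) \leqslant 2$.

\smallskip
(c) Take $G = 3.\Alt_6$ and $\chi$ as in (iii). Here $p \neq 3, 5$, so $p$ does not divide $|Z|$, and $15$ divides $N$. As $p \equiv 2 \pmod 3$ and $p \equiv \pm 1 \pmod 5$, we have $\tau(\sqrt{-3}) = -\sqrt{-3}$ and $\tau(\sqrt 5) = \sqrt 5$. So~\eqref{e.character} holds again. The same three results, now with $n = 3$ in Proposition~\ref{prop.unitary}, give $\rd_k(6) = 1$.

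\smallskip
(d) The group $G = \SU_3(5) \subset \GL_3(\F_{25})$ satisfies~\eqref{e.unitary} with $q = 5$ and $M$ the identity matrix. By Proposition~\ref{prop.unitary}, $\rd_k(\PSU_3(5)) = 1$. Now (iv) and Lemma~\ref{lem.groups} give $\rd_k(7) = 1$.
\end{proof}

\end{document}
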